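\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\title[A converse to the Graham--Pollak formula]{Chains of marked steps and a converse to the Graham--Pollak formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deform the distance matrix of a tree with one variable for each ordered pair of edges, and show that its determinant remains independent of the tree structure. The formula extends to connected graphs. It contains the tree-independent determinant formulas of Choudhury and Khare and of Briand, Esquivias-Quintero, Guti\'errez, Lillo and Rosas. We then prove a converse: up to two explicit modifications that do not affect the determinant, every nondegenerate distance on trees with this independence property is a specialization of ours.
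\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a tree with $n\ge2$ vertices and edge set $E$, and let $d(i,j)$ be the number of steps of the path from $i$ to $j$. Graham and Pollak \cite{GP} proved that
\[
\det\big(d(i,j)\big)=(-1)^{n-1}(n-1)2^{n-2},
\]
whatever the shape of $T$.

This independence survives when the distance is replaced by its $q$-analogue $[d]_q=1+q+\dots+q^{d-1}$ \cite{BLP06,YY}, and when edges or arcs receive additive or multiplicative weights \cite{BKN,BLP09,BS}. Choudhury and Khare \cite{CK1} unified these results in a deformation with three parameters per edge, and later extended it to graphs \cite{CK2}. They showed by an example that a natural enlargement of their model loses the independence. Briand, Esquivias-Quintero, Guti\'errez, Lillo and Rosas \cite{BEGLR} proved the Graham--Pollak formula combinatorially, by counting paths with one marked step. They obtained a tree-independent deformation with four parameters per edge \cite[Thm.~C]{BEGLR}. Later work on principal minors \cite{RSW,GuL} and on resistance matrices \cite{RSW2} concerns determinants that do depend on the structure of the graph.

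Our two principal results are (i) a tree-independent deformation with quadratically many parameters, and (ii) a classification showing that, in the nondegenerate case, it cannot be enlarged in any essential way.\medskip

The idea is to mark any number of steps of a path, and to let consecutive marks interact. Write $e^+$ and $e^-$ for the two arcs on an edge $e$, and put $E_0=E\sqcup\{0\}$. Take a variable $y_\gamma$ for each arc $\gamma$, a variable $k_{ef}$ for each ordered pair of distinct elements of $E_0$, and a variable $k_{00}$. A \emph{chain from $i$ to $j$} is a subsequence $c=(\gamma_1,\dots,\gamma_m)$ of the steps of the path from $i$ to $j$. If $\gamma_s$ lies on the edge $e_s$, the \emph{weight} of $c$ is
\begin{equation}\label{eq:weight}
w(c)=k_{0e_1}\,y_{\gamma_1}\,k_{e_1e_2}\,y_{\gamma_2}\cdots k_{e_{m-1}e_m}\,y_{\gamma_m}\,k_{e_m0}.
\end{equation}
The empty chain has weight $k_{00}$. The \emph{chain distance matrix} $D(T)$ has as its $(i,j)$ entry the sum of the weights of all chains from $i$ to $j$.

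\begin{mainthm}\label{thm:A}
Let $K=(k_{ef})_{e,f\in E_0}$, where $k_{ee}=-1/y_{e^+}-1/y_{e^-}$ for $e\in E$. Then
\[
\det D(T)=\det K\,\prod_{e\in E}k_{0e}\,k_{e0}\,y_{e^+}y_{e^-}.
\]
In particular, all trees with edge set $E$ give the same determinant.
\end{mainthm}

Both sides are polynomials, so the identity specializes to any commutative ring. The deformations of \cite{CK1} and \cite[Thm.~C]{BEGLR} are obtained, up to diagonal conjugation, from the case where $k_{ef}=1$ for all distinct edges $e,f$.

To state the converse we must say what a deformation is. Fix a field $\Bbbk$ of characteristic $0$ and a set of \emph{colors}, finite or not. A color stands for the data carried by an edge. Each color $e$ gives two opposite \emph{letters} $e^+,e^-$, and $\bar\gamma$ denotes the opposite of $\gamma$. In a \emph{colored tree}, each arc is labeled by a letter, opposite arcs by opposite letters. Colors may repeat. A \emph{rule} is an arbitrary function $F$ from words to $\Bbbk$. It assigns to each colored tree $T$ the matrix $F_T$ whose $(i,j)$ entry is the value of $F$ on the word read from $i$ to $j$. We call $F$ a \emph{Graham--Pollak rule} if $\det F_T$ depends only on the multiset of colors of the edges of $T$.

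\begin{mainthm}\label{thm:B}
Let $F$ be a rule with $F(\emptyset)=0$, and with $F(\gamma)\ne0$ and $F(\gamma\bar\gamma)\ne0$ for every letter $\gamma$. Then $F$ is a Graham--Pollak rule if and only if there are scalars $x_\gamma,y_\gamma,h_\gamma$ for each letter and $\kappa_{ef}$ for each ordered pair of colors, with $x_\gamma x_{\bar\gamma}=1$ and $h_\gamma+h_{\bar\gamma}=0$, such that
\begin{equation}\label{eq:model}
F(\gamma_1\cdots\gamma_d)=x_{\gamma_1}\cdots x_{\gamma_d}
\sum_{m\ge1}\ \sum_{1\le s_1<\dots<s_m\le d}
y_{\gamma_{s_1}}\ell_{s_1s_2}\,y_{\gamma_{s_2}}\cdots\ell_{s_{m-1}s_m}\,y_{\gamma_{s_m}}.
\end{equation}
Here $e_s$ is the color of $\gamma_s$ and $\ell_{rs}=\kappa_{e_re_s}+\sum_{r\le j<s}(h_{\gamma_j}+h_{\gamma_{j+1}})$. These scalars are determined by $F$.
\end{mainthm}

The parameters $x$ and $h$ have no effect on the determinant, and without them \eqref{eq:model} is a chain distance. Nothing is assumed about the form of $F$. For instance, Theorem~\ref{thm:B} covers every rule that vanishes on the empty word and is positive on all others. We also classify the nondegenerate rules with $F(\emptyset)\neq0$ (Proposition~\ref{prop:one}). For functions of the ordinary distance, no hypothesis at all is needed.

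\begin{mainthm}\label{thm:C}
Let $\varphi:\{0,1,2,\dots\}\to\Bbbk$. The determinant of $\big(\varphi(d(i,j))\big)$ depends only on the number of vertices of the tree if and only if
\[
\varphi(d)=x^d\,(a+b\,[d]_q)
\]
for some $a,b,q\in\Bbbk$ and $x\in\{1,-1\}$.
\end{mainthm}

Our last result concerns the \emph{marked distance matrix} $M'(T)$ of \cite{BEGLR}. If the path from $i$ to $j$ has steps $\gamma_1,\dots,\gamma_d$, its $(i,j)$ entry is
$\sum_{s=1}^d x_{\gamma_1}\cdots x_{\gamma_{s-1}}y_{\gamma_s}z_{\gamma_{s+1}}\cdots z_{\gamma_d}$.
Its determinant was found in \cite[Thm.~B]{BEGLR} assuming $x_{ij}x_{ji}=1$ on every edge. We remove this assumption.

\begin{mainthm}\label{thm:D}
For arbitrary weights, $\det M'(T)=\sum_\phi\prod_{e\in E}\omega_e(\phi)$. The sum is over all maps $\phi$ sending each vertex to one of its neighbors, and
\[
\omega_{\{i,j\}}(\phi)=\begin{cases}
-y_{ij}y_{ji}&\text{if }\phi(i)=j\text{ and }\phi(j)=i,\\
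-(x_{ij}y_{ji}+y_{ij}z_{ji})&\text{if }\phi(i)=j\text{ and }\phi(j)\ne i,\\
(1-x_{ij}x_{ji})(1-z_{ij}z_{ji})&\text{if }\phi(i)\ne j\text{ and }\phi(j)\ne i.
\end{cases}
\]
\end{mainthm}

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:chainflows} we prove Theorem~\ref{thm:A} by a sign-reversing involution whose fixed points are encoded by permutations of $E_0$. Section~\ref{sec:deform} recovers the earlier deformations and extends Theorem~\ref{thm:A} to connected graphs. In Section~\ref{sec:sliding} we characterize the nondegenerate Graham--Pollak rules by two linear recurrences, postponing the technical half of the proof to Section~\ref{sec:technical}. We solve the recurrences in Section~\ref{sec:class}, which gives Theorems~\ref{thm:B} and~\ref{thm:C}. Theorem~\ref{thm:D} is proved in Section~\ref{sec:marked}.

\section{Preliminaries}\label{sec:prelim}

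\subsection{Basic definitions}

Let $V$ be the vertex set of $T$. An \emph{arc} is an oriented edge, and $\bar\gamma$ is the reverse of the arc $\gamma$. Write $\gamma\prec\delta$ if some path has $\gamma$ as a step and $\delta$ as a later step. This is a strict partial order, because a walk in a tree that never backtracks is a path. For distinct edges $e$ and $f$, there is exactly one pair $\gamma\prec\delta$ with $\gamma$ on $e$ and $\delta$ on $f$.

For $\gamma=ij$, let $s_\gamma\in\mathbb Z^V$ be the indicator vector of the component of $i$ after deleting the edge $\{i,j\}$. Let $s_0$ be the all-ones vector, and put $\bar0=0$. Then $s_\gamma+s_{\bar\gamma}=s_0$. The use of these vectors to factor the distance matrix goes back to Graham and Lov\'asz \cite{GL}.

\begin{lem}\label{lem:basis}
Let each of $\gamma_1,\dots,\gamma_n$ be an arc or $0$. Then $\det(s_{\gamma_1},\dots,s_{\gamma_n})$ is $\pm1$ if the $\gamma_i$ are distinct and every edge carries one of them. Otherwise it is $0$.
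\end{lem}

\begin{proof}
Choose a root and let each $e^+$ point towards it. The vectors $s_0$ and $s_{e^+}$ form a unitriangular matrix when suitably ordered, so they are a basis of $\mathbb Z^V$. If $e$ carries no $\gamma_i$, none of the $s_{\gamma_i}$ involves the basis vector $s_{e^+}$. If the $\gamma_i$ are distinct and cover all edges, they include $0$ or two opposite arcs. Their integer span then contains $s_0$, and hence the whole basis.
\end{proof}

\subsection{Two determinantal identities}

Let $M$ be a square matrix indexed by $I\sqcup\{p,q\}$, and write $M_J$ for its principal submatrix on $J$. Let $N_{pq}$ be its minor with rows $I,p$ and columns $I,q$, in this order. The Desnanot--Jacobi identity, used for distance matrices by Yan and Yeh \cite{YY}, states that
\begin{equation}\label{eq:DJ}
N_{pq}N_{qp}=\det M_{I+p}\,\det M_{I+q}-\det M_I\,\det M.
\end{equation}
By multilinearity, adding $\rho$ to the entry $(p,q)$ and $\sigma$ to the entry $(q,p)$ lowers $\det M$ by
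\begin{equation}\label{eq:perturb}
\rho N_{qp}+\sigma N_{pq}+\rho\sigma\det M_I.
\end{equation}

\section{Chainflows and the determinant formula}\label{sec:chainflows}

A \emph{chain} is a sequence $c=(\gamma_1\prec\dots\prec\gamma_m)$. Put $\first c=\gamma_1$ and $\last c=\gamma_m$, both being $0$ if $c$ is empty. Then $c$ is a chain from $i$ to $j$ exactly when $s_{\first c}(i)=s_{\overline{\last c}}(j)=1$. Therefore
\[
D(T)=\sum_c w(c)\,s_{\first c}\,s_{\overline{\last c}}^{\mathsf T}.
\]
A \emph{chainflow} is a set $A$ of $n$ chains, and $w(A)$ is the product of their weights. Chainflows play the role of the arrowflows of \cite{BEGLR}, in which every chain has one term. The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\det D(T)=\sum_A\chi(A)\,w(A),\qquad
\chi(A)=\det(s_{\first c})_{c\in A}\,\det(s_{\overline{\last c}})_{c\in A}.
\end{equation}
Call $A$ \emph{unital} if $\chi(A)\ne0$. By Lemma~\ref{lem:basis}, this means that the elements $\first c$ are distinct and cover all edges, and likewise the elements $\last c$. Call $A$ \emph{non-intersecting} if no arc belongs to two of its chains.

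\begin{lem}\label{lem:LGV}
The sum \eqref{eq:CB} may be restricted to the non-intersecting unital chainflows.
\end{lem}

\begin{proof}
We use the involution of Lindstr\"om, Gessel and Viennot \cite{Li,GV}. Fix a total order on the arcs. Given an intersecting unital chainflow, take the least arc $\gamma$ lying in two chains. Among the chains through $\gamma$, take the two with the least first arcs, and exchange their parts after $\gamma$. This preserves the weight, the multiset of arcs, and the first arcs of the chains through $\gamma$. It is therefore an involution. It keeps the first determinant in $\chi(A)$ and exchanges two columns of the second.
\end{proof}

The \emph{links} of a chain with edges $e_1,\dots,e_m$ are the pairs $(0,e_1),(e_1,e_2),\dots,(e_m,0)$. The empty chain has the single link $(0,0)$.

Let $A$ be non-intersecting and unital. For each edge $e$, the pairs $(0,e)$ and $(e,0)$ occur among the links of its chains. Discard one copy of each. If $e$ carries $r\in\{1,2\}$ arcs of $A$, then $r-1$ links into $e$ and $r-1$ links out of $e$ remain. One link into $0$ and one out of $0$ remain as well. So the remaining links define a permutation $\pi_A$ of $E_0$, once the edges that carry a single arc are declared to be fixed.

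\begin{lem}\label{lem:bij}
Let $\pi$ be a permutation of $E_0$, and choose an arc on each edge fixed by $\pi$. There is exactly one non-intersecting unital chainflow $A$ that has $\pi_A=\pi$ and uses the chosen arcs.
\end{lem}

\begin{proof}
The arcs of $A$ must be the chosen ones, together with both arcs on each of the $m$ edges moved by $\pi$. The pairs of consecutive arcs are also forced: for each pair of distinct edges $e$ and $\pi(e)$, we must take the unique pair $\gamma\prec\delta$ on them. The empty chain must be present exactly when $\pi(0)=0$. This proves uniqueness.

Conversely, at most one of these pairs enters a given edge, and at most one leaves it. Since $\prec$ has no cycles, the pairs split the $n-1+m$ arcs into disjoint chains, and each edge carries a first arc and a last arc. There are $m$ pairs if $\pi(0)=0$, and $m-1$ otherwise. Adding the empty chain in the former case, we always get $n$ chains. They form a unital chainflow with permutation $\pi$.
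\end{proof}

\begin{lem}\label{lem:sign}
If $\pi_A$ fixes exactly $r$ edges, then $\chi(A)=(-1)^r\sign\pi_A$.
\end{lem}

\begin{proof}
Write $\pi=\pi_A$. If $\pi(0)=0$, replace the empty chain by the sequence $(0,0)$. Otherwise both arcs on $\pi(0)$ are first arcs, and we prepend $0$ to one of their chains. In the first determinant of $\chi(A)$ this replaces a column $s_\gamma$ by $s_\gamma+s_{\bar\gamma}$, which has no effect. In the same way, we append $0$ to one of the two chains ending on $\pi^{-1}(0)$.

Now each element of $E_0$ begins exactly one of the $n$ sequences and ends exactly one. Let $\tau$ be the permutation of $E_0$ that sends the beginning of each sequence to its end. Let $\gamma_e$ and $\delta_e$ be the arcs on $e$ that begin and end a sequence, respectively. Modulo $s_0$, the vector $s_{\bar\delta_e}$ equals $-s_{\gamma_e}$ if $\gamma_e=\delta_e$, and $s_{\gamma_e}$ otherwise. By Lemma~\ref{lem:basis},
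\[
\chi(A)=(-1)^{\#\{e\in E\,:\,\gamma_e=\delta_e\}}\sign\tau.
\]
The $r$ fixed edges have $\gamma_e=\delta_e$. A moved edge has $\gamma_e=\delta_e$ exactly when one of its arcs is interior to a sequence, and then $\tau(e)=e$. Let $r'$ be the number of these \emph{interior} edges. Consecutive terms of a sequence follow $\pi$. Hence $\tau$ is obtained from $\pi$ by removing the interior edges from their cycles and making them fixed points. No cycle is emptied, since every sequence ends. Thus $\sign\tau=(-1)^{r'}\sign\pi$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By the last three lemmas, $\det D(T)$ equals
\[
\prod_{e\in E}k_{0e}k_{e0}\ \sum_\pi\sign(\pi)\,k_{0\pi(0)}
\prod_{\substack{e\in E\\ \pi(e)\ne e}}y_{e^+}y_{e^-}k_{e\pi(e)}
\prod_{\substack{e\in E\\ \pi(e)=e}}(-y_{e^+}-y_{e^-}).
\]
Since $-y_{e^+}-y_{e^-}=y_{e^+}y_{e^-}k_{ee}$, this is the stated formula.
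\end{proof}

\begin{ex}
Let $E=\{1,2,3\}$, $k_{00}=0$ and $k_{0e}=k_{e0}=y_\gamma=1$. Put $k_{12}=k_{21}=a$, $k_{23}=k_{32}=b$ and $k_{13}=k_{31}=c$. With $s=3+a+b+c+ab$, the path and the star have the matrices
\[
\begin{pmatrix}0&1&2+a&s\\1&0&1&2+b\\2+a&1&0&1\\s&2+b&1&0\end{pmatrix},
\qquad
\begin{pmatrix}0&1&1&1\\1&0&2+a&2+c\\1&2+a&0&2+b\\1&2+c&2+b&0\end{pmatrix}.
\]
Both determinants are $(2+a+b-c)^2-4(2+a)(2+b)$.
\end{ex}

\section{Specializations and an extension to graphs}\label{sec:deform}

\subsection{The earlier deformations}

The ordinary distance is the case $k_{00}=0$, $k_{0e}=k_{e0}=y_\gamma=1$, and $k_{ef}=0$ for distinct edges $e,f$.

Now let $k_{ef}=1$ for distinct edges. Take $k_{0e}=1$, $k_{e0}=a_e$ and $y_\gamma=m_\gamma-1$. Grouping chains by their last arc, the entry for a path with steps $\gamma_1,\dots,\gamma_d$ becomes
\[
k_{00}+\sum_{s=1}^d m_{\gamma_1}\cdots m_{\gamma_{s-1}}\,a_{e_s}(m_{\gamma_s}-1).
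\]
This is the matrix of \cite[Thm.~A]{CK1}, including its additive constant. The case $k_{00}=a_e=1$ is the multiplicative distance matrix.

Take instead $k_{00}=0$, $k_{0e}=\alpha_e$, $k_{e0}=1$ and $y_\gamma=z_\gamma/x_\gamma-1$, where $x_\gamma x_{\bar\gamma}=1$. Multiply each entry by the product of the $x_\gamma$ along its path. This is a conjugation by a diagonal matrix. Grouping chains by their first arc, the entry becomes
\[
\sum_{s=1}^d x_{\gamma_1}\cdots x_{\gamma_{s-1}}\,\alpha_{e_s}(z_{\gamma_s}-x_{\gamma_s})\,z_{\gamma_{s+1}}\cdots z_{\gamma_d},
\]
which gives the matrix of \cite[Thm.~C]{BEGLR}.

The new variables are not redundant. Let $k_{00}=0$ and $k_{0e}=k_{e0}=1$. For $d\ge2$, the entry for a path is $y_{\gamma_1}k_{e_1e_d}y_{\gamma_d}$ plus terms in the variables of its proper subpaths. So every matrix over a field that is zero on the diagonal and nonzero on the arcs of $T$ equals $D(T)$ for exactly one choice of the remaining $n(n-1)$ variables. No family with zero diagonal has larger dimension. The family of \cite[Thm.~C]{BEGLR} has dimension at most $4(n-1)$.

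\subsection{Connected graphs}

Let $G$ be a connected graph, and let $E$ now be its set of blocks. Write $|e|$ for the number of vertices of a block $e$. Give each block a matrix of variables $Y_e=(y_{ij})_{i,j\in e}$ with zero diagonal, and let $\cof Y_e$ be the sum of its cofactors. All paths from $i$ to $j$ cross the same blocks in the same order, and enter and leave each of them at the same vertices. Call these ordered pairs of vertices the \emph{steps} from $i$ to $j$. Chains, their weights \eqref{eq:weight} and the matrix $D(G)$ are then defined as before.

\begin{thm}\label{thm:graphs}
Let $K=(k_{ef})_{e,f\in E_0}$, where $k_{ee}=-\cof Y_e/\det Y_e$ for $e\in E$. Then
\[
\det D(G)=\det K\,\prod_{e\in E}(k_{0e}k_{e0})^{|e|-1}(-\det Y_e).
\]
\end{thm}

Taking $k_{0e}=k_{e0}=1$, and $k_{ef}=0$ for distinct blocks, gives the identities of Graham, Hoffman and Hosoya \cite{GHH}. Taking $k_{0e}=k_{ef}=1$, $k_{e0}=a_e$ and $y_{ij}=m_{ij}-1$ gives the additive-multiplicative matrix of \cite{CK2}, with $k_{00}$ added to every entry. In both cases the coefficient of $k_{00}$ is the cofactor sum.

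\begin{proof}
Let $K^\circ$ be $K$ with $k_{ee}$ replaced by $0$ for all $e\in E$. For $e\in E_0$, let $v_e$ be row $e$ of $K^\circ$, and let $u_e$ be the $e$-th unit column vector. Let $W_{ij}$ be the ordered product of the matrices $I+y_{ab}u_ev_e$ over the steps $ab$ from $i$ to $j$, where $e$ is the block of $ab$. Expanding the product shows that $D(G)_{ij}=v_0W_{ij}u_0$.

Fix a root $r$. For $a\ne r$, let $aa^*$ be the first step from $a$ to $r$, and let $e(a)$ be its block. The \emph{ancestors} of $i$ are the vertices $i,i^*,i^{**},\dots$ other than $r$. Put $\Lambda_{ab}=y_{ab}-y_{aa^*}-y_{b^*b}$ if $a,b\neq r$ and $e(a)=e(b)$, and $\Lambda_{ab}=0$ otherwise. With $a$ and $b$ running over the ancestors of $i$ and $j$ respectively, we have
\begin{gather*}
W_{ir}=I+\sum_a y_{aa^*}W_{ia}u_{e(a)}v_{e(a)},\qquad
W_{rj}=I+\sum_b y_{b^*b}u_{e(b)}v_{e(b)}W_{bj},\\
W_{ij}=W_{ir}W_{rj}+\sum_{a,b}\Lambda_{ab}W_{ia}u_{e(a)}v_{e(b)}W_{bj}.
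\end{gather*}
The first two sums telescope. In the third, since $v_eu_e=0$ for $e\in E$, a term with $e(a)=e(b)$ equals $W_{ia}W_{ab}W_{bj}-W_{ia^*}W_{a^*j}$. These terms come from the common ancestors $a=b$, and from at most one pair $a\ne b$, which is then a step from $i$ to $j$. So this sum telescopes too.

Put $L_{ir}=U_{rj}=1$. For ancestors $a$ of $i$ and $b$ of $j$, put $L_{ia}=v_0W_{ia}u_{e(a)}$ and $U_{bj}=v_{e(b)}W_{bj}u_0$. Put also $P_{r0}=Q_{0r}=1$, $P_{a,e(a)}=y_{aa^*}$ and $Q_{e(b),b}=y_{b^*b}$. All other entries of these four matrices are zero. The three identities give
\[
D(G)=L\,(\Lambda+PK^\circ Q)\,U.
\]
The matrices $L$ and $U$ are triangular, with $\det L\det U=\prod_e(k_{0e}k_{e0})^{|e|-1}$.

In $Y_e$, subtract the row and the column of the vertex nearest to $r$ from the others. The result is $\left(\begin{smallmatrix}0&Q_e\\P_e&\Lambda_e\end{smallmatrix}\right)$, where $P_e,Q_e,\Lambda_e$ are the blocks of $P,Q,\Lambda$ that belong to $e$. The same operations turn the all-ones matrix into a single $1$ in the corner. Hence $\det\Lambda_e=\cof Y_e$ and $Q_e\Lambda_e^{-1}P_e=1/k_{ee}$. Replace $\Lambda_{rr}=0$ by a variable $\zeta$. Then $Q\Lambda^{-1}P$ is diagonal with entries $1/\zeta$ and $1/k_{ee}$, so
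\[
\det(\Lambda+PK^\circ Q)=\det\Lambda\,\det(I+K^\circ Q\Lambda^{-1}P)
=\det(K+\zeta u_0u_0^{\mathsf T})\prod_{e\in E}(-\det Y_e).
\]
Setting $\zeta=0$ ends the proof.
\end{proof}

\section{Sliding rules}\label{sec:sliding}

We turn to the converse. For a rule $F$ and letters $\delta,\epsilon$, put
\[
t=F(\emptyset),\qquad \lambda_\delta=t-F(\delta\bar\delta),\qquad
R(\delta,\epsilon)=tF(\delta\bar\epsilon)-F(\delta)F(\bar\epsilon).
\]
Call $F$ \emph{nondegenerate} if all $\lambda_\delta$ and all $R(\delta,\epsilon)$ are nonzero. For $t=0$ this is the hypothesis of Theorem~\ref{thm:B}. From now on, the letters $\delta,\epsilon,\gamma$ have colors $e,f,g$ respectively.

Call $F$ a \emph{sliding rule} if there are scalars $x_{\delta\gamma},\alpha_{\delta\gamma},\beta_{\delta\gamma}$, with $x_{\delta\gamma}x_{\delta\bar\gamma}=1$, such that for all letters $\delta,\gamma$ and all words $w$,
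\begin{align}
F(\delta\gamma w)-\alpha_{\delta\gamma}F(\gamma w)&=x_{\delta\gamma}\big(F(\delta w)-\alpha_{\delta\bar\gamma}F(w)\big),\tag{S1}\label{S1}\\
F(w\gamma\bar\delta)-\beta_{\delta\gamma}F(w\gamma)&=x_{\delta\gamma}\big(F(w\bar\delta)-\beta_{\delta\bar\gamma}F(w)\big).\tag{S2}\label{S2}
\end{align}

\begin{thm}\label{thm:sliding}
Every sliding rule is a Graham--Pollak rule. Conversely, every nondegenerate Graham--Pollak rule is a sliding rule, with uniquely determined coefficients.
\end{thm}

\subsection{Sliding a leaf}\label{sec:slide}

The \emph{letter of a leaf} is the label of the arc leaving it. Two leaves with the same neighbor and the same letter $\delta$ are \emph{twins}. The entries between twins are $t-\lambda_\delta$. We write $F(i,j)$ for the value of $F$ on the word read from $i$ to $j$.

Fix $\delta$ and $\gamma$. Let $\mathcal U$ be an infinite colored tree in which every vertex has infinitely many outgoing arcs with each label. Fix an arc $uv$ of $\mathcal U$ labeled $\gamma$, and let $T_0$ be the subtree $\{u,v\}$. Attach two new leaves with letter $\delta$, namely $p$ at $u$ and $p'$ at $v$. Given coefficients as above, put $x=x_{\delta\gamma}$ and define, for $q\in\mathcal U$,
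\begin{align*}
\rho(q)&=x\big(F(p',q)-\alpha_{\delta\bar\gamma}F(v,q)\big)+\alpha_{\delta\gamma}F(u,q)-F(p,q),\\
\sigma(q)&=x^{-1}\big(F(q,p')-\beta_{\delta\gamma}F(q,v)\big)+\beta_{\delta\bar\gamma}F(q,u)-F(q,p).
\end{align*}
Every word is read on each side of the edge $\{u,v\}$. Hence \eqref{S1} holds for the pairs $(\delta,\gamma)$ and $(\delta,\bar\gamma)$ exactly when $\rho=0$. Likewise \eqref{S2} holds for them exactly when $\sigma=0$.

Let $T\supseteq T_0$ be a finite subtree of $\mathcal U$. In $F_{T+p'}$, replace row $p'$ by the combination of rows $p',v,u$ that appears in $\rho$. Then replace column $p'$ by the combination of columns that appears in $\sigma$. We call this the \emph{slide}. It preserves the determinant, because $xx^{-1}=1$. The result is $F_{T+p}$ with $\rho(q)$ added at $(p,q)$ and $\sigma(q)$ added at $(q,p)$ for each $q\in T$, and with a scalar $\nu$ added at $(p,p)$. The scalar $\nu$ does not depend on $T$.

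\begin{proof}[Proof of the first half of Theorem~\ref{thm:sliding}]
Assume \eqref{S1} and \eqref{S2}. Let $\tilde p$ and $\tilde p'$ be twins of $p$ and $p'$. The matrix with rows $u,v,p'$ and columns $u,v,\tilde p'$ is $F_{T_0+p'}$ with its last diagonal entry lowered by $\lambda_\delta$. By \eqref{S1} and then \eqref{S2}, the slide turns it into the matrix with rows $u,v,p$ and columns $u,v,\tilde p$. This is $F_{T_0+p}$ with its last diagonal entry lowered by $\lambda_\delta$. The slide commutes with lowering this entry, so $\nu=0$.

Thus moving a leaf across an edge preserves the determinant. Such moves turn any tree into a star. In a star, moving all the other leaves across one edge gives the star with that one letter reversed. So any two trees with the same multiset of colors have the same determinant.
\end{proof}

The second half is proved in Section~\ref{sec:technical}.

\subsection{Twins and minors}

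Let $F$ be a nondegenerate Graham--Pollak rule. We write multisets of colors additively, and denote by $\Delta(S)$ the determinant of any tree with multiset of colors $S$. Put
\[
\Gamma_{ef}(S)=\Delta(S+e)\Delta(S+f)-\Delta(S)\Delta(S+e+f).
\]
For new leaves $p,q$ attached to vertices of $T$, let $N_{pq}(T)$ be the minor of $F_{T+p+q}$ with rows $T,p$ and columns $T,q$.

\begin{lem}\label{lem:twins}
Let $T$ have multiset of colors $S$, and let $p,q$ have letters $\delta,\epsilon$. Let $\tilde p$ be a further new leaf, a twin of $p$.
\begin{enumerate}
\item $N_{pq}(T)N_{qp}(T)=\Gamma_{ef}(S)$.
\item $N_{p\tilde p}(T)=N_{\tilde pp}(T)=\Delta(S+e)-\lambda_\delta\Delta(S)$.
\item $N_{pq}(T+\tilde p)=\lambda_\delta N_{pq}(T)$ and $N_{qp}(T+\tilde p)=\lambda_\delta N_{qp}(T)$.
\item $\lambda_\delta=\lambda_{\bar\delta}$.
\item By raising the multiplicities of colors that occur in $S$, one can reach a multiset $S'$ with $\Gamma_{ee}(S')\Gamma_{ef}(S')\ne0$.
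\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \eqref{eq:DJ}. When $T$ is a single vertex, it gives $\Gamma_{ef}(0)=R(\delta,\epsilon)R(\epsilon,\delta)\ne0$. The matrices in (b) are $F_{T+p}$ with the entry $(p,p)$ lowered by $\lambda_\delta$. For (c), subtract row $p$ from row $\tilde p$. Only the diagonal entry $\lambda_\delta$ survives. The second equality follows in the same way with columns.

Lowering the diagonal entries of $p$ and $\tilde p$ in $F_{T+p+\tilde p}$ by $\lambda_\delta$ makes two rows equal. Hence
\[
\Delta(S+2e)-2\lambda_\delta\Delta(S+e)+\lambda_\delta^2\Delta(S)=0.
\]
The sequence $\Delta(me)$ is not identically zero, since $\Gamma_{ee}(0)\ne0$. It satisfies this recurrence for both $\lambda_\delta$ and $\lambda_{\bar\delta}$, which forces (d). Write $\lambda_e$ for the common value.

For any finite set of colors, the recurrence shows that $\Delta(\sum m_gg)/\prod\lambda_g^{m_g}$ is affine in each $m_g$, and so is a polynomial. Let $S'=\sum m_gg$, with $g$ running over the colors of $S$. Then $\Gamma_{ee}(S')\Gamma_{ef}(S')/\prod\lambda_g^{4m_g}$ is a polynomial in the $m_g$ that is nonzero at the origin. In characteristic $0$ it cannot vanish at all large integer points. This proves (e).
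\end{proof}

\section{The classification of Graham--Pollak rules}\label{sec:class}

Let $F$ be a nondegenerate Graham--Pollak rule. By Theorem~\ref{thm:sliding} it is a sliding rule. In the setting of Section~\ref{sec:slide}, attach two more leaves with letter $\epsilon$, namely $q$ at $u$ and $q'$ at $v$. Then $N_{p'q'}(T_0)=Q_\gamma(\delta,\epsilon)$ and $N_{pq}(T_0)=Q_{\bar\gamma}(\delta,\epsilon)$, where
\[
Q_\gamma(\delta,\epsilon)=\det\begin{pmatrix}
t&F(\bar\gamma)&F(\bar\epsilon)\\
F(\gamma)&t&F(\gamma\bar\epsilon)\\
F(\delta)&F(\delta\bar\gamma)&F(\delta\bar\epsilon)\end{pmatrix}.
\]
Compute $N_{pq'}(T_0)$ by applying \eqref{S1} to its last row, and again by applying \eqref{S2} to its last column. This yields
\begin{equation}\label{eq:compat}
x_{\delta\gamma}\,Q_\gamma(\delta,\epsilon)=x_{\epsilon\gamma}\,Q_{\bar\gamma}(\delta,\epsilon).
\end{equation}

\subsection{Rules with zero diagonal}

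\begin{lem}\label{lem:model}
Every rule of the form \eqref{eq:model} is a Graham--Pollak rule. It satisfies \eqref{S1} with $x_{\delta\gamma}=x_\gamma$ and
$\alpha_{\delta\gamma}=x_\delta\big(1+y_\delta(\kappa_{eg}+h_\delta+h_\gamma)\big)$.
\end{lem}

\begin{proof}
The factors $x_\gamma$ conjugate $F_T$ by a diagonal matrix, and they multiply all terms of \eqref{S1} by the same scalar. So we may assume that they equal $1$.

On a colored tree, choose a function $\eta$ on the vertices that increases by $2h_\gamma$ along each arc labeled $\gamma$. For an edge $a$, let $\eta(a)$ be the mean of the values at its endpoints. Then $F_T$ is the chain distance matrix with $k_{00}=0$, $k_{0a}=k_{a0}=1$, and $k_{ab}=\kappa_{ef}+\eta(b)-\eta(a)$ for distinct edges $a,b$ of colors $e,f$. The terms $\eta(b)-\eta(a)$ are removed from $K$ by adding multiples of row $0$ and column $0$ to the others. By Theorem~\ref{thm:A}, $\det F_T$ depends only on the colors.

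The difference $F(\delta\gamma w)-F(\gamma w)$ is the total weight of the markings of $\delta\gamma w$ that use $\delta$. Those that also use $\gamma$ contribute
\[
y_\delta(\kappa_{eg}+h_\delta+h_\gamma)\big(F(\gamma w)-F(w)\big).
\]
The others correspond to the markings of $\delta w$ that use $\delta$, with the first factor $\ell$, if there is one, increased by $2h_\gamma$. They contribute $F(\delta w)-F(w)+2y_\delta h_\gamma F(w)$. Adding the two contributions gives \eqref{S1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
One direction is Lemma~\ref{lem:model}. For the other, let $F$ be a nondegenerate Graham--Pollak rule with $t=0$. Put $H(\delta,\epsilon)=F(\delta\bar\epsilon)/\big(F(\delta)F(\bar\epsilon)\big)$. After division by $F(\gamma)F(\bar\gamma)F(\delta)F(\bar\epsilon)$, equation \eqref{eq:compat} reads
\[
x_{\delta\gamma}\big(H(\delta,\gamma)+H(\gamma,\epsilon)-H(\delta,\epsilon)\big)
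=x_{\epsilon\gamma}\big(H(\delta,\bar\gamma)+H(\bar\gamma,\epsilon)-H(\delta,\epsilon)\big).
\]
The case $\epsilon=\delta$ allows us to define
\begin{equation}\label{eq:theta}
\theta_\gamma(\delta)=H(\delta,\bar\gamma)-H(\delta,\gamma)=H(\gamma,\delta)-H(\bar\gamma,\delta).
\end{equation}
Let $r=x_{\delta\gamma}/x_{\gamma\gamma}$. Substituting $(\delta,\gamma)$ and then $(\gamma,\delta)$ for $(\delta,\epsilon)$ gives
\[
(r-1)H(\gamma,\gamma)=\theta_\gamma(\delta)-\theta_\gamma(\gamma)=(1-r^{-1})H(\gamma,\gamma).
\]
As $H(\gamma,\gamma)\ne0$, we get $r+r^{-1}=2$, that is, $r=1$. So neither $x_{\delta\gamma}$ nor $\theta_\gamma(\delta)$ depends on $\delta$. Call them $x_\gamma$ and $\theta_\gamma$, and note that $\theta_{\bar\gamma}=-\theta_\gamma$.

Define $y_\gamma=F(\gamma)/x_\gamma$ and $h_\gamma=(\theta_\gamma-1/y_\gamma+1/y_{\bar\gamma})/2$. Then $h_{\bar\gamma}=-h_\gamma$. By \eqref{eq:theta}, the quantity
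\[
H(\delta,\epsilon)-1/y_\delta-h_\delta-1/y_{\bar\epsilon}-h_{\bar\epsilon}
\]
is unchanged when $\delta$ or $\epsilon$ is reversed. Call it $\kappa_{ef}$. The rule $F^*$ given by \eqref{eq:model} with these parameters agrees with $F$ on all words of length at most $2$.

Both rules satisfy \eqref{S1} with the same $x_\gamma$. The case $w=\emptyset$ reads $F(\delta\gamma)=\alpha_{\delta\gamma}F(\gamma)+x_\gamma F(\delta)$, so they also have the same $\alpha_{\delta\gamma}$. Induction on the length of words now gives $F=F^*$.

Finally, $F$ determines $x$ by Lemma~\ref{lem:model} and the uniqueness in Theorem~\ref{thm:sliding}. The words of length at most $2$ then force the above values of $y$, $h$ and $\kappa$.
\end{proof}

\subsection{Rules with nonzero diagonal}

If $t\ne0$, we may divide $F$ by $t$.

\begin{prop}\label{prop:one}
The nondegenerate Graham--Pollak rules with $t=1$ are exactly the rules built as follows. Choose scalars $F(\gamma),\mu_\gamma$ and nonzero scalars $x_\gamma,h_\gamma,\kappa_{ef}$ such that
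\[
x_\gamma x_{\bar\gamma}=1,\qquad
h_\gamma\big(\mu_\gamma F(\gamma)-1\big)=x_\gamma h_{\bar\gamma}\mu_{\bar\gamma},\qquad
F(\gamma)F(\bar\gamma)+\kappa_{gg}\ne1.
\]
Define $F$ on longer words by \eqref{S1}, with $x_{\delta\gamma}=x_\gamma$ and $\alpha_{\delta\gamma}=F(\delta)+\mu_\gamma\kappa_{eg}h_\delta/h_{\bar\gamma}$.
\end{prop}

\begin{proof}
Let $F$ be a nondegenerate Graham--Pollak rule with $t=1$. We first recover $R$ from its principal minors, in the spirit of \cite{Lo}. For a star whose leaves have letters $\delta_1,\dots,\delta_m$, the Schur complement of the center is $\operatorname{diag}(\lambda_{\delta_i})+\big(R(\delta_i,\delta_j)\big)$. By Lemma~\ref{lem:twins}(d) and induction on $m$, the determinant of $\big(R(\delta_i,\delta_j)\big)$ depends only on the colors. In particular, it vanishes if a color repeats.

The cases $m\le2$ give $R(\gamma,\gamma)=R(\bar\gamma,\bar\gamma)$ and $R(\gamma,\bar\gamma)R(\bar\gamma,\gamma)=R(\gamma,\gamma)^2$. So we can choose nonzero $h_\gamma$ such that $R'(\delta,\epsilon)=R(\delta,\epsilon)h_\epsilon/h_\delta$ is constant on each set $\{\gamma,\bar\gamma\}^2$. The vanishing minor on $\gamma,\bar\gamma,\delta$ is then
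\[
-R'(\gamma,\gamma)\big(R'(\bar\gamma,\delta)-R'(\gamma,\delta)\big)\big(R'(\delta,\bar\gamma)-R'(\delta,\gamma)\big).
\]
One of the two differences is therefore zero. So is the other, because the case $m=2$ gives $R'(\gamma,\delta)R'(\delta,\gamma)=R'(\bar\gamma,\delta)R'(\delta,\bar\gamma)\ne0$. Hence
\begin{equation}\label{eq:R}
R(\delta,\epsilon)=\kappa_{ef}h_\delta/h_\epsilon
\end{equation}
for some nonzero $\kappa_{ef}$. It follows that $Q_\gamma(\delta,\epsilon)=\Delta(g)R(\delta,\epsilon)-R(\delta,\gamma)R(\gamma,\epsilon)$ is unchanged when $\gamma$ is reversed. Since $Q_\gamma(\delta,\gamma)=\lambda_\gamma R(\delta,\gamma)\ne0$, equation \eqref{eq:compat} shows that $x_{\delta\gamma}=x_\gamma$ does not depend on $\delta$.

Write $\alpha_{\delta\gamma}=F(\delta)+a_{\delta\gamma}$ and $\beta_{\epsilon\gamma}=F(\bar\epsilon)+b_{\epsilon\gamma}$, and put
\[
\Xi=F(\delta\gamma\bar\epsilon)-F(\delta)F(\gamma\bar\epsilon)-F(\delta\gamma)F(\bar\epsilon)+F(\delta)F(\gamma)F(\bar\epsilon)-x_\gamma R(\delta,\epsilon).
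\]
For words $w$ of length at most $1$, the conditions \eqref{S1} and \eqref{S2} are equivalent, respectively, to
\begin{align}
R(\delta,\bar\gamma)&=a_{\delta\gamma}F(\gamma)-x_\gamma a_{\delta\bar\gamma},&\Xi&=a_{\delta\gamma}R(\gamma,\epsilon),\label{eq:short1}\\
R(\gamma,\epsilon)&=b_{\epsilon\gamma}F(\gamma)-x_\gamma b_{\epsilon\bar\gamma},&\Xi&=b_{\epsilon\gamma}R(\delta,\bar\gamma).\label{eq:short2}
\end{align}
The two expressions for $\Xi$ show that $\mu_\gamma=a_{\delta\gamma}/R(\delta,\bar\gamma)$ does not depend on $\delta$. The first equation of \eqref{eq:short1} then becomes the stated relation between $\mu_\gamma$ and $\mu_{\bar\gamma}$. The stated inequality is $\lambda_\gamma\ne0$.

Conversely, let $F$ be built as in the statement. Then \eqref{eq:short1} holds and gives \eqref{eq:R}, so $F$ is nondegenerate. With $b_{\epsilon\gamma}=\mu_\gamma R(\gamma,\epsilon)$, the equations \eqref{eq:short2} hold as well. Consider the difference of the two sides of \eqref{S2} as a function of $w$. It is a linear combination of functions $w\mapsto F(ww')$, so it satisfies \eqref{S1}. It vanishes on words of length at most $1$, and hence on all words. So $F$ is a sliding rule, and Theorem~\ref{thm:sliding} applies.
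\end{proof}

\subsection{Functions of the distance}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The function $a+b[d]_q$ is the chain distance with $k_{00}=a$, $k_{0e}=b$, $k_{e0}=y_\gamma=1$ and $k_{ef}=q-1$. The factor $x^d$ is a diagonal conjugation. This proves one direction.

For the other, write $\varphi_d=\varphi(d)$ and view $\varphi$ as a Graham--Pollak rule with one color. There are three cases.

\emph{Case 1: $\varphi_2\ne\varphi_0$ and $\varphi_0\varphi_2\ne\varphi_1^2$.} The rule is nondegenerate. It ignores the letters, so its unique coefficients in \eqref{S1} do not depend on the letters either. Thus $x^2=1$ and $\varphi_{d+2}-\alpha\varphi_{d+1}=x(\varphi_{d+1}-\alpha\varphi_d)$. The successive differences of $x^d\varphi_d$ form a geometric sequence with ratio $q=\alpha x$, as required.

\emph{Case 2: $\varphi_2=\varphi_0$, or $\varphi_0=\varphi_1=0$.} Stars with at least three vertices have determinant $0$, and hence so do all trees with at least three vertices. Let $\psi$ be the sequence of period $2$ that starts with $\varphi_0,\varphi_1$. It has the required form, with $q=-1$. Let $r$ be the rank of $\left(\begin{smallmatrix}\varphi_0&\varphi_1\\ \varphi_1&\varphi_0\end{smallmatrix}\right)$. Suppose that $\varphi\ne\psi$, and let $m$ be the first index where they differ. Then $m\ge2$, and $m\ge3$ if $r>0$.

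Consider the path with $2m-r\ge4$ vertices. The matrix of $\psi$ has rank $r$, and its principal block on the $r$ middle vertices is invertible. The matrix of $\varphi-\psi$ vanishes on the rows and columns of these vertices. So the Schur complement of this block in the matrix of $\varphi$ is the matrix of $\varphi-\psi$ on the other vertices. It has two zero diagonal blocks, and two triangular off-diagonal blocks with diagonal entries $\varphi_m-\psi_m$. It is therefore invertible, a contradiction.

\emph{Case 3: $\varphi_0\varphi_2=\varphi_1^2$, with $\varphi_0\ne0$ and $\varphi_2\ne\varphi_0$.} Scale so that $\varphi_0=1$, and put $q=\varphi_1$, so that $q^2\ne1$. The sequence $\psi_d=q^d=1+(q-1)[d]_q$ agrees with $\varphi$ on stars. Hence the two have the same determinant on every tree. Suppose that they first differ at $m\ge3$, and consider the path with $m+1$ vertices. The block of its inner vertices has determinant $(1-q^2)^{m-2}\ne0$. For $\psi$, the Schur complement of this block is $(1-q^2)I_2$. For $\varphi$, it has in addition both off-diagonal entries equal to $\varphi_m-\psi_m$. The determinants differ, a contradiction.
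\end{proof}

\section{The marked distance matrix}\label{sec:marked}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Treat the weights as independent variables. Let $X$ and $Z$ be the matrices whose $(a,b)$ entries are the products of the $x_\gamma$, respectively the $z_\gamma$, along the path from $a$ to $b$. Let $\mathbf e_i$ denote the unit column vectors, and fix an arc $ij$.

The $a$-th entry of $X(\mathbf e_i-x_{ji}\mathbf e_j)$ is $(1-x_{ij}x_{ji})X_{ai}$ if $a$ lies on the side of $i$, and $0$ otherwise. Similarly, the $b$-th entry of $(\mathbf e_j-z_{ji}\mathbf e_i)^{\mathsf T}Z$ is $(1-z_{ij}z_{ji})Z_{jb}$ if $b$ lies on the side of $j$, and $0$ otherwise. For $e=\{i,j\}$, put $\xi_e=(1-x_{ij}x_{ji})(1-z_{ij}z_{ji})$.

Once a root is chosen, these column and row operations make $X$ and $Z$ triangular. This gives the known evaluation $\det X\det Z=\prod_e\xi_e$ (see \cite{BS}). Summing over the marked step $ij$, they also give $M'(T)=X\Theta Z$, where $\Theta=\sum_e\Theta_e$ and $\Theta_e$ is supported on the rows and columns $i,j$:
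\[
\Theta_e=\frac1{\xi_e}
\begin{pmatrix}1&-x_{ij}\\-x_{ji}&1\end{pmatrix}
\begin{pmatrix}0&y_{ij}\\y_{ji}&0\end{pmatrix}
\begin{pmatrix}1&-z_{ij}\\-z_{ji}&1\end{pmatrix}.
\]
This block has determinant $-y_{ij}y_{ji}/\xi_e$, and its $(i,i)$ entry is $-(x_{ij}y_{ji}+y_{ij}z_{ji})/\xi_e$.

Expand $\det\Theta$ by linearity in each row. There is one term for each map $\phi$, in which row $i$ is taken from $\Theta_{\{i,\phi(i)\}}$. A permutation contributing to this term sends each $i$ to $i$ or to $\phi(i)$. In a tree, all cycles of $\phi$ have length $2$. So the term is the product of the block determinants over these cycles and of the diagonal entries over the other vertices. Multiplying by $\prod_e\xi_e$ gives $\prod_e\omega_e(\phi)$.
\end{proof}

If all $\xi_e$ vanish, only the maps $\phi$ that use every edge contribute. Such a map exchanges the endpoints of one edge and moves every other vertex towards that edge. This recovers \cite[Thm.~B]{BEGLR}, in the form reached in its proof. (In the displayed statement there, $i$ and $j$ are interchanged in the last factor.)

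\section{Proof of Theorem~\ref{thm:sliding} (Existence of the sliding relations)}\label{sec:technical}

Let $F$ be a nondegenerate Graham--Pollak rule. Fix $\delta$ and $\gamma$, and use the notation of Section~\ref{sec:slide}. We must find coefficients for which $\rho$ and $\sigma$ vanish on $\mathcal U$. Call a vertex $q$ \emph{good} if $\rho(q)=\sigma(q)=0$.

The \emph{parent} of a vertex outside $T_0$ is its neighbor nearer to $T_0$. A \emph{copy} of such a vertex is a vertex outside $T_0$ joined to the same parent by the same letter. A vertex and its copies read the same words to $u,v,p,p'$. So copies of good vertices are good.

\subsection{Choice of the coefficients}

Let $\tilde v\ne v$ be a vertex of $\mathcal U$ such that the arc $u\tilde v$ is labeled $\gamma$. By Lemma~\ref{lem:twins}(c), applied to the twins $v$ and $\tilde v$,
\[
N_{p\tilde v}(T_0)=\lambda_{\bar\gamma}R(\delta,\bar\gamma)\ne0,\qquad
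N_{\tilde vp}(T_0)=\lambda_{\bar\gamma}R(\bar\gamma,\delta)\ne0.
\]
Lemma~\ref{lem:twins}(a) gives $N_{p'\tilde v}N_{\tilde vp'}=N_{p\tilde v}N_{\tilde vp}=\Gamma_{eg}(g)\ne0$, all minors being taken over $T_0$. We may therefore put
\[
x=N_{p\tilde v}/N_{p'\tilde v}=N_{\tilde vp'}/N_{\tilde vp}.
\]
On the columns $u,v,\tilde v$, the rows $u,v,p$ form a basis. By Cramer's rule, the coefficient of row $p$ in row $p'$ is $x^{-1}$. Likewise, on the rows $u,v,\tilde v$, the coefficient of column $p$ in column $p'$ is $x$. Hence there is exactly one choice of $x_{\delta\gamma},\alpha_{\delta\gamma},\alpha_{\delta\bar\gamma},\beta_{\delta\gamma},\beta_{\delta\bar\gamma}$ that makes $u$, $v$ and $\tilde v$ good. This proves uniqueness, and we fix this choice.

The trees $T+p$ and $T+p'$ have the same colors, and so the same determinant. Applying the slide with $T=T_0$ and $T=T_0+\tilde v$ gives $\nu\Delta(g)=\nu\Delta(2g)=0$. But
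\begin{equation}\label{eq:gamma}
\Delta(g+e)\Delta(2g)-\Delta(g)\Delta(2g+e)=\Gamma_{eg}(g)\ne0,
\end{equation}
so $\nu=0$.

Now let $T\supseteq T_0$ be a finite subtree made of good vertices, with multiset of colors $S$. Let $q\notin T$ be adjacent to $T$. The slide turns $F_{T+q+p'}$ into $F_{T+q+p}$, altered only at $(p,q)$ and $(q,p)$. Since the determinants are equal, \eqref{eq:perturb} gives
\begin{equation}\label{eq:key}
\rho(q)N_{qp}(T)+\sigma(q)N_{pq}(T)+\rho(q)\sigma(q)\Delta(S)=0.
\end{equation}

\subsection{All vertices are good}

\begin{lem}\label{lem:good}
Let $\tilde p\notin\{v,\tilde v\}$ be a vertex of $\mathcal U$ such that the arc $\tilde pu$ is labeled $\delta$. Then $\tilde p$ is good.
\end{lem}

\begin{proof}
Apply \eqref{eq:key} to $q=\tilde p$, with $T=T_0$ and with $T=T_0+\tilde v$. By Lemma~\ref{lem:twins}(b),
\[
\big(\rho(q)+\sigma(q)\big)\big(\Delta(S+e)-\lambda_\delta\Delta(S)\big)+\rho(q)\sigma(q)\Delta(S)=0
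\]
for $S=g$ and $S=2g$. This is a linear system in $\rho(q)+\sigma(q)$ and $\rho(q)\sigma(q)$, with determinant \eqref{eq:gamma}. So the sum and the product both vanish.
\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:sliding}]
Suppose that some vertex is not good, and let $q$ be one nearest to $T_0$. Let $f$ be the color of the edge joining $q$ to its parent. The smallest subtree containing $T_0$ and the parent of $q$ is made of good vertices. We can raise the multiplicity of any of its colors at will, by adding copies of $\tilde v$ or of its vertices outside $T_0$. By Lemma~\ref{lem:twins}(e), we obtain a subtree $T$ of good vertices whose multiset of colors $S$ satisfies $\Gamma_{ee}(S)\Gamma_{ef}(S)\ne0$.

Choose $\tilde p\notin T$ as in Lemma~\ref{lem:good}. Write \eqref{eq:key} for $T+\tilde p$, and subtract $\lambda_\delta$ times \eqref{eq:key} for $T$. By Lemma~\ref{lem:twins}(c) the linear terms cancel, leaving
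\[
\rho(q)\sigma(q)\big(\Delta(S+e)-\lambda_\delta\Delta(S)\big)=0.
\]
The square of the last factor is $\Gamma_{ee}(S)\ne0$, by Lemma~\ref{lem:twins}(a) and (b). So one of $\rho(q)$ and $\sigma(q)$ is zero. Since $N_{pq}(T)N_{qp}(T)=\Gamma_{ef}(S)\ne0$, equation \eqref{eq:key} shows that the other is zero too. Thus $q$ is good, a contradiction.
\end{proof}

\section{Closing remarks}

Theorem~\ref{thm:B} is false without nondegeneracy. Take one color $e$, and let $m(w)$ be the number of letters $e^+$ in $w$ minus the number of letters $e^-$. Let $F(w)=\psi(m(w))$, where $\psi(m)=m$ for $m\ge-2$ and the values $\psi(-3),\psi(-4),\dots$ are arbitrary. Here $F(\gamma)\neq0$, but $F(\gamma\bar\gamma)=0$.

On a colored tree we have $F(i,j)=\psi(\eta_j-\eta_i)$ for some integer heights $\eta_i$. If two heights coincide, two rows are equal. Otherwise the heights are consecutive, and the rows of the three lowest vertices are linearly dependent. So $\det F_T=0$ for all $n\ge3$, and $F$ is a Graham--Pollak rule. For a suitable $\psi$, the sequence $F((e^-)^d)$ satisfies no linear recurrence. By Lemma~\ref{lem:model}, such a rule is not of the form \eqref{eq:model}.

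We have classified degenerate rules only for functions of the distance. We also leave open a converse to Theorem~\ref{thm:graphs}, and the extension to $D(G)$ of the formulas for minors and inverses in \cite{CK1,CK2}.

\end{document}
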